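\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\rot}{\mathrm{Rot}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the line translation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the line translation theorem of B\'eguin, Crovisier
and Le~Roux for conservative homeomorphisms of the open annulus. An explicit
formula produces a circle-valued function whose increments along all orbits
lie in any prescribed interval around the rotation set. The required line is a
component of a regular level set of this function. The only result taken from
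Brouwer theory is Franks' lemma.
\end{abstract}

\section*{Introduction}

\subsection{Some motivations}

Since Poincar\'e, one knows that the rotation number of a circle homeomorphism
governs the cyclic order of its orbits. On a surface, the points have to be
replaced by curves: one looks for a curve whose first iterates are disjoint and
arranged like those of a straight line under a rigid rotation.
J.~Kwapisz~\cite{kwapisz} found such curves for diffeomorphisms of the torus.
F.~B\'eguin, S.~Crovisier, F.~Le~Roux and A.~Patou~\cite{BCLP} then treated the
closed annulus, and the first three of these authors~\cite{BCL} treated the open
annulus, which appears when two fixed points are removed from the sphere.

The open annulus is the delicate case. The displacement of a homeomorphism may
be unbounded near the ends, and the rotation set only records the behaviour of
recurrent points. The purpose of this paper is to show that both difficulties
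can be handled by elementary means.

\subsection{The line translation theorem}

Let $\AA=\TT^1\times\RR$, where $\TT^1=\RR/\ZZ$. A homeomorphism of $\AA$ will be
called \emph{conservative} if it preserves a finite Borel measure which is
positive on non-empty open sets. The Lebesgue measure of the twice punctured
sphere, used in~\cite{BCL}, is such a measure. An \emph{essential line} is a
properly embedded copy of $\RR$ which runs from one end of $\AA$ to the other. An
interval $]\frac pq,\frac{p'}{q'}[$, with $p,p'\in\ZZ$ and integers
$q,q'\geq1$, is a \emph{Farey interval} if $qp'-pq'=1$. The definition of the
rotation set $\rot(\wt h)$ is recalled in section~\ref{ss.rotation}.

\begin{theo}[Line translation theorem, \cite{BCL}]\label{t.line}
Let $h$ be a conservative homeomorphism of $\AA$, isotopic to the identity,
and let $\wt h$ be a lift of $h$ to $\RR^2$. Suppose that a Farey interval
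$]\frac pq,\frac{p'}{q'}[$ contains the closure of $\rot(\wt h)$.

Then one can find an essential line $\gamma$ whose iterates $h^i(\gamma)$,
$0\leq i<q+q'$, are pairwise disjoint. For every
$\rho\in\,]\frac pq,\frac{p'}{q'}[$, they are in the same cyclic order as the
vertical lines $\{i\rho\}\times\RR$.
\end{theo}

I know of two earlier proofs. Both rest on the equivariant plane translation
theorem of L.~Guillou and A.~Sauzet~\cite{guillou,sauzet}, which~\cite{BCL}
derives from the foliated theorem of P.~Le~Calvez~\cite{lecalvez2}. The original
proof applies it a first time to conjugate some element of the group generated by
$\wt h$ and the deck translation to a translation, and a second time in
the quotient of the plane by this element. It then checks that the line obtained
descends to $\AA$, and ends with a combinatorial proposition
from~\cite{BCLP}. J.~Wang's proof~\cite{wang} follows a related scheme, and also
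uses brick decompositions and the operation $\vee$ on lines from~\cite{BCLP}. It
covers all homeomorphisms with the intersection property and a non-empty rotation set,
a generalization which is not considered here.

The proof below uses no form of the plane translation theorem and none of these
constructions. Apart from elementary plane topology, it needs Franks' lemma on
chains of free discs, the recurrence and ergodic theorems, and Sard's theorem.

\subsection{Angular functions}

We shall deduce theorem~\ref{t.line} from the following statement, in which no
arithmetic is involved. Here $T(x,y)=(x+1,y)$.

\begin{theo}[Existence of an angular function]\label{t.angle}
Let $h$ be a conservative homeomorphism of $\AA$, isotopic to the identity, and
let $\wt h$ be a lift of $h$. Suppose that a bounded interval $]a,b[$ contains
the closure of $\rot(\wt h)$. Then there is a smooth function
$\theta\colon\RR^2\to\RR$ such that, on the whole plane,
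$$
\theta\circ T=\theta+1
\qquad\mbox{and}\qquad
a\leq\theta\circ\wt h-\theta\leq b.
$$
\end{theo}

Several ingredients have been borrowed. Chains of returning discs come from
J.~Franks~\cite{franks}, and lemma~\ref{l.existence} is due to
Le~Calvez~\cite{lecalvez}. Proposition~\ref{p.compact} is essentially the known
agreement between two definitions of the rotation set
(see~\cite[section~1.1]{conejeros}, where this is attributed to~\cite{wang}).
These two statements are proved here directly from Franks' lemma. The infimum along
orbits which defines $\theta$ is a variant of the usual construction of
subactions in weak KAM theory (see for example~\cite{zavidovique}); it plays the
part of the operation $\vee$. Obtaining cross-sections from circle-valued functions
goes back to S.~Schwartzman~\cite{schwartzman}, and Kwapisz's proof uses
cross-sections of a suspension. What I believe to be new is
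theorem~\ref{t.angle}, with its weighted two-sided infimum, and the resulting proof of
theorem~\ref{t.line}.

\section{Preliminaries (I): rotation numbers}

\subsection{The open annulus and its essential lines}\label{ss.lines}

Let $\pi\colon\RR^2\to\AA$ be the covering map, and let $p_1(x,y)=x$. From now
on, $h$ is a conservative homeomorphism of $\AA$ isotopic to the identity, and
$\wt h$ is a lift of $h$. Thus $\wt h$ preserves the orientation and commutes
with $T$. The words ``almost every'' refer to a fixed finite invariant measure with
full support.

A lift $\Gamma$ of an essential line meets the axis $\RR\times\{0\}$ in a
non-empty compact set, and its complement has two components. The
\emph{right} one contains $(x,0)$ for $x$ close to $+\infty$, and the \emph{left} one
contains $(x,0)$ for $x$ close to $-\infty$. For two such lifts, we write
$\Gamma<\Gamma'$ if $\Gamma'$ lies in the right component of
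$\RR^2\setminus\Gamma$, or equivalently if $\Gamma$ lies in the left component of
$\RR^2\setminus\Gamma'$. This relation is transitive, any two disjoint lifts are
comparable, and the relation is preserved by $T^{\pm1}$ and $\wt h^{\pm1}$. The
cyclic order of a family of disjoint essential lines is the one induced by the
order of their lifts.

\subsection{Displacements and the rotation set}\label{ss.rotation}

For $n\in\ZZ$, define a continuous function $\Delta_n\colon\AA\to\RR$ by
$\Delta_n(z)=p_1(\wt h^n(\wt z))-p_1(\wt z)$, where $\wt z$ is any lift of $z$.
These functions satisfy
\begin{equation}\label{e.cocycle}
\Delta_{m+n}=\Delta_m+\Delta_n\circ h^m .
\end{equation}
As in~\cite{lecalvez,BCL}, a recurrent point $z$ has \emph{rotation number}
$\rho\in[-\infty,+\infty]$ if $\Delta_{n_k}(z)/n_k\to\rho$ for every sequence of integers
such that $|n_k|\to\infty$ and $h^{n_k}(z)\to z$. The numbers obtained in
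this way form the \emph{rotation set} $\rot(\wt h)$.

Let $r\in\ZZ$ and $s\geq1$. A fixed point of $T^{-r}\wt h^s$ projects to a periodic
point with rotation number $r/s$. So \emph{if $r/s\notin\rot(\wt h)$, then
$T^{-r}\wt h^s$ has no fixed point.}

\section{Preliminaries (II): Brouwer theory}

\subsection{Franks' lemma}\label{ss.franks}

\begin{theo}[Franks, {\cite[proposition~1.3]{franks}}]\label{t.franks}
Let $G$ be an orientation-preserving homeomorphism of $\RR^2$. Let
$D_0,D_1,\dots,D_N=D_0$, with $N\geq1$, be open topological discs, each disjoint from its
image under $G$, any two of them being equal or disjoint. Suppose that for each $i<N$
there is $n\geq1$ such that $G^n(D_i)$ meets $D_{i+1}$. Then $G$ has a fixed point.
\end{theo}

Consider a map $G=T^{-r}\wt h^s$ without fixed point. A \emph{small disc} for $G$ is an open
Euclidean disc of diameter less than $1$ which is disjoint from its image under
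$G$. Every point of the plane has a basis of neighbourhoods made of small discs. Two small discs $U,V$ are
\emph{compatible} if $U=V$ or $\pi(U)\cap\pi(V)=\emptyset$. We set
$$
E(U,V)=\{m\in\ZZ\mid G^n(U)\cap T^m(V)\neq\emptyset\mbox{ for some }n\geq1\}.
$$

\begin{lemm}\label{l.sign}
Let $U,V$ be compatible small discs, and suppose that $E(U,U)$ contains an integer
$k>0$. Then $m+m'>0$ for all $m\in E(U,V)$ and $m'\in E(V,U)$.
\end{lemm}

\begin{proof}
Suppose that $m+m'=-l\leq0$. As $G$ commutes with $T$, for every $i$ a chain of discs can go from
$T^i(U)$ to $T^{i-l}(U)$ by way of $T^{i+m}(V)$, and also from
$T^i(U)$ to $T^{i+k}(U)$. Starting from $U$, make the first move $k$ times and the second
move $l$ times. This chain returns to $U$, and any two of its discs are equal or disjoint,
which contradicts theorem~\ref{t.franks}.
\end{proof}

Taking $V=U$ and $m'=m$, we see that the elements of $E(U,U)$ are either all
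positive or all non-positive.

\subsection{Application to the existence of rotation numbers}

The next lemma and its ergodic argument are taken from~\cite{lecalvez}. We include
the proof for completeness.

\begin{lemm}[Le~Calvez]\label{l.existence}
If $\rot(\wt h)$ is bounded, then almost every point is recurrent and has a rotation number.
\end{lemm}

\begin{proof}
By Poincar\'e's theorem, almost every point is recurrent in the future and in the past.
Choose an integer $r\notin\rot(\wt h)$ and let $G=T^{-r}\wt h$. Countably many
small discs cover the plane, so we may restrict our attention to the points of
$\pi(U)$, where $U$ is one of them.

Let $\nu$ and $\Phi$ be the first return time and the first return map of $h$ to
$\pi(U)$. The map $\Phi$ is invertible and preserves the measure (up to null sets),
and $\nu$ is integrable by Kac's lemma. Define $\tau(z)\in E(U,U)$ by
$G^{\nu(z)}(\wt z)\in T^{\tau(z)}(U)$, where $\wt z$ is the lift of $z$ in $U$. The
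function $\tau$ has constant sign, so Birkhoff's theorem applies to it, provided
that infinite limits are allowed. Hence, for almost every $z$, the averages of $\nu$ and
$\tau$ along the $\Phi$-orbit of $z$ have limits $\nu^*\in[1,+\infty[$ and
$\tau^*\in[-\infty,+\infty]$, which are the same in the future and in the past.

If $n$ is the time of the $j$-th return of $z$ to $\pi(U)$, then
$$
n=\sum_{i=0}^{j-1}\nu(\Phi^i(z))
\qquad\mbox{and}\qquad
\Big|\Delta_n(z)-rn-\sum_{i=0}^{j-1}\tau(\Phi^i(z))\Big|<1,
$$
and similarly in the past. So $\Delta_n(z)/n$ tends to $r+\tau^*/\nu^*$ along the
return times. As $\pi(U)$ is a neighbourhood of $z$, this limit is the rotation number of $z$.
\end{proof}

\section{Proof of the line translation theorem}

There are three steps. In subsection~\ref{ss.compact}, we bound the
displacement along orbit segments whose two endpoints lie in a given compact set.
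In subsection~\ref{ss.angle}, a weight which is large near the ends of $\AA$ takes
care of the other orbit segments, and an infimum along orbits gives the function
$\theta$. In subsection~\ref{ss.level}, we find the line in a level set
of $\theta$.

\subsection{Orbit segments with endpoints in a compact set}\label{ss.compact}

\begin{prop}\label{p.compact}
Suppose that a bounded interval $]a,b[$ contains the closure of $\rot(\wt h)$. For
every compact set $K\subset\AA$, there is a constant $C$ such that
$$
an-C\leq\Delta_n(z)\leq bn+C
\qquad\mbox{whenever } n\geq0,\ z\in K \mbox{ and } h^n(z)\in K.
$$
\end{prop}

\begin{proof}
Conjugating by $(x,y)\mapsto(-x,y)$ exchanges the two inequalities, so we only prove the
first one. Choose integers $r$ and $s\geq1$ such that $a\leq r/s<\inf\rot(\wt h)$. The
map $G=T^{-r}\wt h^s$ has no fixed point, and we use the notation of
section~\ref{ss.franks} for this map. The horizontal displacement of $G^n$ is
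$\Delta_{sn}-rn$.

\medskip
\noindent\emph{Claim 1. For every small disc $U$, the set $E(U,U)$ contains a
positive integer.}
\smallskip

By lemma~\ref{l.existence} and Poincar\'e's theorem for $h^s$, some point
$z\in\pi(U)$ has a rotation number and satisfies $h^{sn_k}(z)\to z$ for a sequence
$n_k\to+\infty$. This rotation number is larger than $r/s$, so
$\Delta_{sn_k}(z)-rn_k\to+\infty$. For large $k$, the map $G^{n_k}$ therefore sends the
lift of $z$ in $U$ into a disc $T^m(U)$ with $m>0$.

\medskip
\noindent\emph{Claim 2. If $U,V$ are compatible small discs, then $E(U,V)$ is bounded
from below.}
\smallskip

We may assume that $E(U,V)$ is not empty. Then, for some $n\geq1$, the open set
$\pi(U)\cap h^{-sn}(\pi(V))$ is not empty. By Poincar\'e's theorem, it contains a
point $z$ such that $h^{sn'}(z)\in\pi(U)$ for some $n'>n$. The $h^s$-orbit of $z$
thus goes from $\pi(V)$ back to $\pi(U)$, so that $E(V,U)$ contains some integer $m'$.
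By claim~1 and lemma~\ref{l.sign}, every element of $E(U,V)$ is larger than $-m'$.

\medskip
Now let $L=K\cup h^{-1}(K)\cup\dots\cup h^{-(s-1)}(K)$. Every point $(z,z')$ of
$L\times L$ has a neighbourhood $\pi(U)\times\pi(V)$ with $U,V$ compatible small discs:
take $U=V$ if $z=z'$, and discs with disjoint projections otherwise. Finitely many of
these neighbourhoods cover $L\times L$. So claim~2 gives a constant $C'\geq0$ such that
$$
\Delta_{sl}(z)-rl\geq-C'
\qquad\mbox{whenever } l\geq0,\ z\in L \mbox{ and } h^{sl}(z)\in L.
$$
Finally, let $z$ and $h^n(z)$ belong to $K$, and write $n=sl+j$ with $0\leq j<s$. Then $z$ and
$h^{sl}(z)$ belong to $L$, and $\Delta_n(z)=\Delta_{sl}(z)+\Delta_j(h^{sl}(z))$. The
functions $\Delta_0,\dots,\Delta_{s-1}$ are bounded on $L$, and
$rl\geq an-|a|s$. The inequality follows.
\end{proof}

\subsection{Construction of the angular function}\label{ss.angle}

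\begin{proof}[Proof of theorem~\ref{t.angle}]
Choose $\epsilon>0$ so that $]a+2\epsilon,b-2\epsilon[$ still contains the
closure of $\rot(\wt h)$, and set
$$
c(n)=(a+\epsilon)n\quad\mbox{for } n\geq0,
\qquad
c(n)=(b-\epsilon)n\quad\mbox{for } n\leq0.
$$
For $j\geq1$, let $K_j=\TT^1\times[-j,j]$. We apply proposition~\ref{p.compact} to the
interval $]a+2\epsilon,b-2\epsilon[$. Using its lower bound for $n\geq0$, and its upper bound
together with $\Delta_n=-\Delta_{-n}\circ h^n$ for $n\leq0$, we get constants $C_j\geq0$
such that
\begin{equation}\label{e.local}
\Delta_n(z)-c(n)\geq\epsilon|n|-C_j
\qquad\mbox{whenever } n\in\ZZ,\ z\in K_j \mbox{ and } h^n(z)\in K_j.
\end{equation}
Choose a continuous function $w\colon\AA\to[0,+\infty[$ such that $w\geq C_j$ on
$K_j\setminus K_{j-1}$ for every $j\geq2$. Define
$$
u_n=\Delta_n+w\circ h^n-c(n)
\qquad\mbox{and}\qquad
u=\inf_{n\in\ZZ}u_n .
$$

\noindent\emph{The function $u$ is finite and continuous.}
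Indeed, $u_n\geq\epsilon|n|-C_i$ on $K_i$. To see this, let $z\in K_i$. If
$h^n(z)\in K_i$, the inequality follows from~\eqref{e.local}. Otherwise
$h^n(z)\in K_j\setminus K_{j-1}$ for some $j>i$; then~\eqref{e.local} applies in $K_j$ and
$w(h^n(z))\geq C_j$, so that $u_n(z)\geq\epsilon|n|$. Since $u_0=w$ is bounded on
$K_i$, the restriction of $u$ to $K_i$ is the minimum of finitely many of the
continuous functions $u_n$.

\medskip
By~\eqref{e.cocycle}, we have
$$
\Delta_1+u_n\circ h=u_{n+1}+c(n+1)-c(n),
$$
and $c(n+1)-c(n)$ equals either $a+\epsilon$ or $b-\epsilon$. Taking the infimum over
$n\in\ZZ$ gives
$$
u+a+\epsilon\ \leq\ \Delta_1+u\circ h\ \leq\ u+b-\epsilon .
$$
Using a partition of unity, choose a smooth function $v\colon\AA\to\RR$ with
$|v-u|\leq\epsilon/2$ everywhere. Then $a\leq\Delta_1+v\circ h-v\leq b$, so the function
$\theta=p_1+v\circ\pi$ has the required properties.
\end{proof}

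\subsection{From the angular function to the line}\label{ss.level}

\begin{proof}[Proof of theorem~\ref{t.line}]
Choose $[a,b]\subset\,]\frac pq,\frac{p'}{q'}[$ such that $]a,b[$ contains the closure of
$\rot(\wt h)$, and let $\theta$ be given by theorem~\ref{t.angle}.

\medskip
\noindent\emph{Claim 3. There is an essential line $\gamma$ with a lift $\Gamma$ on which
$\theta$ is constant.}
\smallskip

The function $\theta$ induces a smooth map $\bar\theta\colon\AA\to\TT^1$, whose restriction
to the circle $S=\TT^1\times\{0\}$ has degree one. By Sard's theorem, $\bar\theta$ and
$\bar\theta|_S$ have a common regular value. The corresponding level set of $\bar\theta$ is a
disjoint union of circles and properly embedded lines, and it crosses $S$ transversally at
an odd number of points. So one of its components $\gamma$ crosses $S$ an odd number of
times. As $S$ separates the two ends of $\AA$, this component is neither a circle nor a line going from an
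end to itself. Hence it is an essential line. On a lift $\Gamma$ of $\gamma$, the
continuous function $\theta$ is constant modulo $1$, and therefore constant.

\medskip
\noindent\emph{Claim 4. If $m,k$ are integers such that $m+ka>0$ and $m+kb>0$, then
$\Gamma<T^m\wt h^k(\Gamma)$.}
\smallskip

Let $G=T^m\wt h^k$ and $\eta=\min(m+ka,m+kb)>0$. We have
$\theta\circ G\geq\theta+\eta$, so $G(\Gamma)$ is disjoint from $\Gamma$. Suppose that
$G(\Gamma)<\Gamma$. Then $G^n(\Gamma)<\Gamma$ for every $n\geq1$. The line
$G^n(\Gamma)$ meets the horizontal axis at some point $(x_n,0)$, and
$\theta(x_n,0)\geq\theta(\Gamma)+n\eta$. The function $x\mapsto\theta(x,0)-x$ is periodic,
hence bounded, so $x_n\to+\infty$. For large $n$, the point $(x_n,0)$ is thus on the right of
$\Gamma$, a contradiction.

\medskip
To conclude, note that a fraction $l/k$ lying in $]\frac pq,\frac{p'}{q'}[$, with $k\geq1$, satisfies
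$$
k=q(p'k-q'l)+q'(ql-pk)\geq q+q'.
$$
Let $\rho\in\,]\frac pq,\frac{p'}{q'}[$, and let $(m,i)\neq(m',j)$ be two pairs of integers with
$0\leq i,j<q+q'$. By the previous inequality, the affine function
$x\mapsto(m'-m)+(j-i)x$ does not vanish on the Farey interval. So $m+i\rho\neq m'+j\rho$, and
the function has the same sign at $a$, $b$ and $\rho$. Claim~4 now gives
$$
m+i\rho<m'+j\rho
\quad\Longrightarrow\quad
T^m\wt h^i(\Gamma)<T^{m'}\wt h^j(\Gamma).
$$
Thus the lifts of $\gamma,h(\gamma),\dots,h^{q+q'-1}(\gamma)$ are pairwise disjoint, and are
ordered in the same way as the vertical lines $\{m+i\rho\}\times\RR$. Projecting to $\AA$ gives both
assertions of the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL}
B\'eguin, Fran\c cois; Crovisier, Sylvain and Le~Roux, Fr\'ed\'eric.
Pseudo-rotations of the open annulus.
\textit{Bull. Braz. Math. Soc. (N.S.)} \textbf{37} (2006), no.~2, 275--306.

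\bibitem{BCLP}
B\'eguin, Fran\c cois; Crovisier, Sylvain; Le~Roux, Fr\'ed\'eric and Patou, Alice.
Pseudo-rotations of the closed annulus: variation on a theorem of J.~Kwapisz.
\textit{Nonlinearity} \textbf{17} (2004), no.~4, 1427--1453.

\bibitem{conejeros}
Conejeros, Jonathan.
The local rotation set is an interval. arXiv:1508.02152.

\bibitem{franks}
Franks, John.
Generalizations of the Poincar\'e-Birkhoff theorem.
\textit{Ann. of Math.} (2) \textbf{128} (1988), no.~1, 139--151.

\bibitem{guillou}
Guillou, Lucien.
Free lines for homeomorphisms of the open annulus.
\textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2191--2204.

\bibitem{kwapisz}
Kwapisz, Jaroslaw.
A priori degeneracy of one-dimensional rotation sets for periodic point free torus maps.
\textit{Trans. Amer. Math. Soc.} \textbf{354} (2002), no.~7, 2865--2895.

\bibitem{lecalvez}
Le~Calvez, Patrice.
Rotation numbers in the infinite annulus.
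\textit{Proc. Amer. Math. Soc.} \textbf{129} (2001), no.~11, 3221--3230.

\bibitem{lecalvez2}
Le~Calvez, Patrice.
Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer.
\textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{102} (2005), 1--98.

\bibitem{sauzet}
Sauzet, Alain.
\textit{Application des d\'ecompositions libres \`a l'\'etude des hom\'eomorphismes de surfaces.}
PhD thesis, Universit\'e Paris Nord, 2001.

\bibitem{schwartzman}
Schwartzman, Sol.
Asymptotic cycles.
\textit{Ann. of Math.} (2) \textbf{66} (1957), 270--284.

\bibitem{wang}
Wang, Jian.
A generalization of the line translation theorem.
\textit{Trans. Amer. Math. Soc.} \textbf{366} (2014), 5903--5923.

\bibitem{zavidovique}
Zavidovique, Maxime.
Discrete and continuous weak KAM theory: an introduction through examples and its
applications to twist maps. arXiv:2308.06356.

\end{thebibliography}

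\end{document}
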